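\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\du}{\mathfrak{d}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\om}{\omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pl}{\underline{\Phi}}
\newcommand{\Pu}{\overline{\Phi}}

\title{Velocity feedback for charged ideal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Hochgerner's theorem that an ideal incompressible fluid in an external Yang-Mills field admits a feedback control of the charge with Lie-Poisson closed loop equations. The control is defined by a nonlocal operator acting on the momentum. It is shown to be a pointwise function of the velocity, and the theorem is read off from this identity.

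The accompanying stability theorem for controlled shear flow is derived from Wirtinger's inequality, for a larger class of potentials and with a constant that does not depend on the length of the channel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charged fluids and the matching problem}
An ideal incompressible fluid in an external gauge potential $A$ is described by its momentum $\nu$ and its charge $q$. These determine the fluid velocity $u$ and an internal velocity $\xi$, and the momentum evolves by
\[
 \dot\nu=-\ad(u)^*\nu-\xi\diamond q,\qquad
 \nu=\mu u+A^*q,\qquad q=\I(\xi+Au).
\]
Here $\mu$ is the Euclidean metric and $\I$ is an inner product on the Lie algebra of the structure group. Suppose that the charge is actuated according to a feedback law $q=-C\nu$. The matching problem asks for an operator $C$ such that the resulting equation for $\nu$ is again Lie-Poisson. Its equilibria can then be studied by the energy-Casimir method \cite{A66,HMRW85}.

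The main theorem of Hochgerner \cite[Thm.~3.11]{H19} solves this problem with
\[
 C=\gamma\,(1-\gamma\I A\mu^{-1}A^*)^{-1}\,\I A\mu^{-1},
\]
where $\gamma$ is a parameter. It rests on a general matching theorem \cite[Thm.~3.7]{H19} and is applied to shear flow in \cite[Thm.~7.2]{H19}. This paper proves all three results. No statement of \cite{H19} is used in the proofs.

\subsection{Controlled Hamiltonians and semi-direct products}
Matching by a change of Kaluza-Klein data goes back to \cite{K85,BKMS92}. Bloch, Leonard and Marsden \cite{BLM01} found algebraic matching conditions for direct products of Lie groups. A coordinate free form of these conditions, $\I_CA_C=\I A$ and $\mu_C+A_C^*\I_CA_C=\mu+A^*\I A$, is given in \cite{H23}, and the data in Theorem~\ref{thm:main} are their solution with $\I_C$ proportional to $\I$.

For semi-direct products the diamond term has to be matched as well. Hochgerner \cite{H20} deduces a criterion for this from a general theorem on symmetry actuated systems over principal bundles, and returns to the charged fluid as an example. Contreras and Ohsawa \cite{CO20} treat finite dimensional semi-direct products by a scalar change of the inertia tensor. Thus neither the scalar ansatz nor the cancellation of the diamond term is claimed as new. The contribution here is a direct proof, which needs no bundle formalism and no expansion of inverse operators.

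\subsection{The feedback as a function of the velocity}
The formula for $C$ is complicated because it is written in terms of the momentum. In terms of the velocity the same feedback reads
\[
 q=-\gamma\,\I Au.
\]
Substitution gives $\nu=(\mu-\gamma A^*\I A)u$ and $\xi=-(1+\gamma)Au$. The first equation identifies the controlled metric. By the second, $\xi\diamond q$ is represented by the exact form $\frac12\gamma(1+\gamma)\,d\langle\I Au,Au\rangle$, which is absorbed by the pressure. Hence $\dot\nu=-\ad(u)^*\nu$. The remaining assertions of the theorem, which are verified by separate operator calculations in \cite{H19}, become visible once the controlled metric is known.

\subsection{Shear flow}
The stability proof in \cite{H19} passes through the second variation on a coadjoint orbit, a change of variables to a drifted Laplacian, and the eigenvalue estimate of \cite{FLL13}. Below these steps are replaced by Wirtinger's inequality across the channel. What remains is Arnold's convexity argument (\cite{A66}, \cite[Ch.~II]{AK98}), which is also the last step in \cite{H19}. The convexity condition on the potential and the condition involving the channel length are no longer needed.

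\subsection{Structure of the paper}
Section~\ref{sec:fb} sets up the closed loop equations and proves the matching theorem (Theorem~\ref{thm:match}) and the main theorem (Theorem~\ref{thm:main}).

Section~\ref{sec:shear} treats shear flow. The result of \cite{H19} is Corollary~\ref{cor:shear}.

Section~\ref{sec:app} is an appendix containing the required form of Wirtinger's inequality.

\section{Feedback control of the charge}\label{sec:fb}

\subsection{Kaluza-Klein data}
Let $M$ be a compact domain in $\R^n$ with smooth boundary, or the periodic channel of Section~\ref{sec:shear}. Let $K$ be a compact Lie group with Lie algebra $\ko\neq0$. Fix an $\Ad(K)$-invariant inner product $\I:\ko\to\ko^*$ and a potential $A\in\Omega^1(M,\ko)$. Fields and solutions are taken to be smooth.

Let $\du$ be the space of divergence free vector fields tangent to $\partial M$, and put
\[
 \du^*=\Omega^1(M)/d\F(M),\qquad \gu=\F(M,\ko),\qquad \gu^*=\F(M,\ko^*).
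\]
The pairings are given by integration over $M$. By the Helmholtz decomposition, $\mu:\du\to\du^*$, $u\mapsto[u^\flat]$ is an isomorphism. The potential defines $A:\du\to\gu$, with transpose $A^*q=[q\circ A]$. In \cite{H19} the operators $\mu,\I,A,A^*$ are called $[\mu_0^M],\I_0,A_0,[A_0^*]$.

The Kaluza-Klein operator $\mu^P:(u,\xi)\mapsto(\nu,q)$ of the triple $(\mu,\I,A)$ is defined by
\begin{equation}\label{e:KK}
 q=\I(\xi+Au),\qquad \nu=\mu u+A^*q.
\end{equation}
It is invertible: solve the second equation for $u$ and then the first for $\xi$. The same applies to any triple whose first two entries are isomorphisms.

\subsection{The closed loop equations}
The Lie-Poisson equations for the kinetic energy of $\mu^P$ are (\cite{GBTV13,H19})
\begin{equation}\label{e:free}
 \dot\nu=-\ad(u)^*\nu-\xi\diamond q,\qquad \dot q=-Dq,
\end{equation}
where $\ad(u)^*[\Pi]=[L_u\Pi]$, $\xi\diamond q=[\langle q,d\xi\rangle]$ and $D=L_u+\ad(\xi)^*$. Since $\I$ is constant and symmetric,
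\begin{equation}\label{e:exact}
 \xi\diamond\I\xi=\big[\tfrac12\,d\langle\I\xi,\xi\rangle\big]=0
 \qquad\text{for all }\xi\in\gu.
\end{equation}

Let $C:\du^*\to\gu^*$ be linear, let $T:\gu^*\to\gu^*$ be an isomorphism, and put $p=T^{-1}(q+C\nu)$. The controlled system of \cite{H19} keeps the equation for $\nu$ and replaces the one for $q$ by $\dot q=-Dq-F$, with the force
\[
 F=-C\big(\ad(u)^*\nu+\xi\diamond q\big)+TDp-Dq.
\]
The first term of $F$ is $C\dot\nu$, so that $\dot q+Dq+F=T(\dot p+Dp)$. The closed loop equations are therefore
\begin{equation}\label{e:loop}
 \dot\nu=-\ad(u)^*\nu-\xi\diamond q,\qquad \dot p=-Dp,\qquad q=Tp-C\nu,
\end{equation}
with $(u,\xi)$ given by \eqref{e:KK}. In particular the condition $p=0$ is preserved.

\subsection{Matching with $T$ and $C$}
Whenever the inverses and the transpose $A_C^*$ exist, define
\begin{equation}\label{e:data}
 \mu_C=(1+A^*C)^{-1}\mu,\qquad A_C=A+\I^{-1}C\mu_C,\qquad \I_C=(T-CA_C^*)^{-1}\I,
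\end{equation}
and let $\mu_C^P$ be the Kaluza-Klein operator of $(\mu_C,\I_C,A_C)$. As in \cite{H19}, these data are not required to be positive.

\begin{theorem}[{\cite[Thm.~3.7]{H19}}]\label{thm:match}
Suppose that the data \eqref{e:data} exist, that $\mu_C$ and $\I_C$ are symmetric, that $\I_C$ is $\Ad(K)$-invariant, and that
\begin{equation}\label{e:match}
 A^*T=(1+A^*C)A_C^*.
\end{equation}
Then $(\mu_C^P)^{-1}(\nu,p)=(\mu^P)^{-1}(\nu,Tp-C\nu)$, and \eqref{e:loop} is the forced Lie-Poisson system
\begin{equation}\label{e:forced}
 \dot\nu=-\ad(u)^*\nu-\xi\diamond p+f,\qquad \dot p=-Dp,\qquad (u,\xi)=(\mu_C^P)^{-1}(\nu,p),
\end{equation}
where $f=-\xi\diamond(q-p)$ and $q=Tp-C\nu$.
\end{theorem}

\begin{proof}
Let $(\nu,p)=\mu_C^P(u,\xi)$, that is, $p=\I_C(\xi+A_Cu)$ and $\nu=\mu_Cu+A_C^*p$. Then
\begin{align*}
 q&=(T-CA_C^*)p-C\mu_Cu=\I(\xi+A_Cu)-\I(A_C-A)u=\I(\xi+Au),\\
 \nu-A^*q&=(1+A^*C)\nu-A^*Tp=(1+A^*C)(\nu-A_C^*p)=\mu u.
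\end{align*}
This is \eqref{e:KK}. Hence \eqref{e:loop} and \eqref{e:forced} involve the same $(u,\xi)$, and they coincide.
\end{proof}

\subsection{The control $C=\gamma R^{-1}\I A\mu^{-1}$}
For $\gamma\in\R$ put
\begin{equation}\label{e:C}
 R=1-\gamma\I A\mu^{-1}A^*,\qquad C=\gamma R^{-1}\I A\mu^{-1},\qquad T=1+\gamma+CA_C^*.
\end{equation}

\begin{theorem}[{\cite[Thm.~3.11]{H19}}]\label{thm:main}
Suppose that $R$, $1+A^*C$ and $T$ are invertible. Then
\begin{equation}\label{e:explicit}
 \mu_C=\mu-\gamma A^*\I A,\qquad A_C=(1+\gamma)A,\qquad T=(1+\gamma)(1+CA^*),
\end{equation}
and the following hold.
\begin{enumerate}[\upshape(1)]
\item The matching condition \eqref{e:match} is satisfied.
\item $\I_C=(1+\gamma)^{-1}\I$. It is invertible and $\Ad(K)$-invariant, and both $\I_C$ and $\mu_C$ are symmetric.
\item The force $f$ in \eqref{e:forced} vanishes for every $p$. At $p=0$ the feedback is $q=-\gamma\I Au$, and the closed loop equation
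\begin{equation}\label{e:LP}
 \dot\nu=-\ad(u)^*\nu,\qquad u=\mu_C^{-1}\nu,
\end{equation}
is Lie-Poisson on $\du^*$ with Hamiltonian $h_C(\nu)=\frac12\langle\nu,\mu_C^{-1}\nu\rangle$.
\item An equilibrium $\nu_e$ of the Euler equation $\dot\nu=-\ad(\mu^{-1}\nu)^*\nu$ with $C\nu_e=0$ is an equilibrium of \eqref{e:LP}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S=\mu-\gamma A^*\I A$. Multiplying out shows that $\I A\mu^{-1}S=R\,\I A$. Thus
\begin{equation}\label{e:key}
 CS=\gamma\,\I A.
\end{equation}
It follows that $(1+A^*C)S=\mu$, so $\mu_C=S$. By \eqref{e:key} again, $A_C=(1+\gamma)A$. This proves \eqref{e:explicit}, and $\gamma\neq-1$ because $T$ is invertible.

Both sides of \eqref{e:match} now equal $(1+\gamma)(A^*+A^*CA^*)$, which is (1). Assertion (2) follows from $T-CA_C^*=1+\gamma$ and the symmetry of $S$.

Hence Theorem~\ref{thm:match} applies, and
\[
 q=\I\xi+\I Au,\qquad p=\I_C(\xi+A_Cu)=(1+\gamma)^{-1}\I\xi+\I Au.
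\]
So $q-p$ is a constant multiple of $\I\xi$, and $f=0$ by \eqref{e:exact}. At $p=0$ we have $\nu=Su$ and $q=-CSu=-\gamma\I Au$. Moreover $u=\delta h_C/\delta\nu$ since $\mu_C$ is symmetric. This is (3).

For (4), observe that $\mu_C^{-1}\nu_e=\mu^{-1}(1+A^*C)\nu_e=\mu^{-1}\nu_e$.
\end{proof}

The hypotheses of the theorem can be checked pointwise.

\begin{lemma}\label{lem:inv}
Suppose that $\gamma\neq-1$ and that the tensor $g(v,w)=v\cdot w-\gamma\langle\I Av,Aw\rangle$ is a Riemannian metric on $M$. Then $R$, $1+A^*C$ and $T$ are invertible.
\end{lemma}

\begin{proof}
We have $Su=[g(u,\cdot)]$, so $S$ is injective by positivity. For a one-form $\Pi$, the Neumann problem for the elliptic operator $\operatorname{div}(g^{-1}d\,\cdot\,)$ provides a function $\theta$ with $g^{-1}(\Pi-d\theta)\in\du$; its solvability condition is the divergence theorem. So $S$ is surjective.

From $R\,\I A=\I A\mu^{-1}S$ and $A^*R=S\mu^{-1}A^*$ one sees that $1+\gamma\I AS^{-1}A^*$ is a two-sided inverse of $R$. Now \eqref{e:key} holds and gives $1+A^*C=\mu S^{-1}$. Finally $T=(1+\gamma)(1+CA^*)=(1+\gamma)R^{-1}$.
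\end{proof}

\section{Stability of shear flow in a magnetic field}\label{sec:shear}

\subsection{The controlled system}
Let $M=(\R/X\pi\mathbb Z)\times[0,Y\pi]$ with $X>0$ and $0<Y<1$, and let $K=S^1$, $\I=1$. The vorticity of $\nu=[\Pi_1dx+\Pi_2dy]$ is $\om=\partial_x\Pi_2-\partial_y\Pi_1$. Its circulations $c_0$ and $c_1$ are the integrals of $\Pi_1\,dx$ over the walls $y=0$ and $y=Y\pi$. We consider
\[
 \nu_e=[\cos y\,dx],\qquad \om_e=\sin y\in[0,1],\qquad A=b(\om_e)\,dx,
\]
where $b:[0,1]\to\R$ is smooth. Let $\gamma\neq-1$, put $\Phi=1-\gamma b^2$, and assume that there are constants with
\begin{equation}\label{e:bounds}
 0<\Pl\le\Phi\le\Pu\qquad\text{on }[0,1].
\end{equation}
By Lemma~\ref{lem:inv}, Theorem~\ref{thm:main} applies. At $p=0$ the control is $q=-\gamma b(\om_e)u_1$, and the closed loop equation is \eqref{e:LP} with
\[
 \mu_Cu=[\Phi(\om_e)u_1\,dx+u_2\,dy].
\]
The velocity of $\nu_e$ is $u_e=(U(y),0)$ with $U=\cos y/\Phi(\sin y)$. The form $L_{u_e}(\cos y\,dx)=U'(y)\cos y\,dy$ is exact, so $\nu_e$ is an equilibrium of \eqref{e:LP}.

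Equation \eqref{e:LP} says that a representative of $\nu$ is transported, up to exact forms, by an area preserving flow which preserves each wall. It therefore conserves $c_0$, $c_1$ and all integrals $\int_MG(\om)$. It also conserves $h_C$, because $\langle[L_u\Pi],u\rangle=\int_ML_u(\Pi(u))=0$.

\subsection{The energy of a perturbation}
Every $v\in\du$ has the form $v_\psi=(\psi_y,-\psi_x)$ with $\psi$ constant on each wall; one may take $\psi=\int_0^yv_1(x,s)\,ds$. Let $\eta\in\du^*$ have vorticity $\zeta$ and circulations $c_0=c_1=0$. Integration by parts gives
\begin{equation}\label{e:green}
 \langle\eta,v_\psi\rangle=\int_M\psi\,\zeta,
\end{equation}
since the boundary term is $c_1\psi|_{y=Y\pi}-c_0\psi|_{y=0}$.

Choose $\psi$ with mean zero and $v_\psi=\mu_C^{-1}\eta$, and let $\|\cdot\|$ be the $L^2$ norm. By \eqref{e:green} and Lemma~\ref{lem:W},
\[
 \Pl\,\|\psi_y\|^2\le\int_M\big(\Phi(\om_e)\psi_y^2+\psi_x^2\big)=2h_C(\eta)=\int_M\psi\,\zeta\le Y\|\psi_y\|\,\|\zeta\|.
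\]
Thus $\|\psi_y\|\le Y\|\zeta\|/\Pl$, and
\begin{equation}\label{e:energy}
 0\le2h_C(\eta)\le Y^2\,\Pl^{-1}\|\zeta\|^2.
\end{equation}

\subsection{Nonlinear stability}

\begin{theorem}\label{thm:shear}
Assume \eqref{e:bounds} and $Y^2\,\Pu<\Pl$. Let $\nu_e+\eta_t$ be a solution of \eqref{e:LP} such that both circulations of $\eta_0$ vanish. Then the vorticity $\zeta_t$ of $\eta_t$ satisfies
\[
 \|\zeta_t\|^2\le\frac{\Pu}{\Pl-Y^2\,\Pu}\,\|\zeta_0\|^2
\]
for as long as the solution exists. Together with \eqref{e:energy}, this shows that $\nu_e$ is nonlinearly stable in enstrophy and energy.
\end{theorem}

\begin{proof}
Extend $\Phi$ continuously to $\R$ by constants, and choose $G\in C^2(\R)$ with $G''=1/\Phi$. Then $\partial_y\big(G'(\om_e)\big)=U$, so $G'(\om_e)$ is a stream function of $u_e$. The circulations of $\eta_t$ remain zero, and \eqref{e:green} yields
\[
 h_C(\nu_e+\eta_t)-h_C(\nu_e)=\int_MG'(\om_e)\zeta_t+h_C(\eta_t).
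\]
As $h_C$ and $\int_MG(\om)$ are conserved, so is
\begin{equation}\label{e:E}
 E=\int_M\Big(G(\om_e+\zeta_t)-G(\om_e)-G'(\om_e)\zeta_t\Big)-h_C(\eta_t).
\end{equation}
By Taylor's formula the integrand lies between $\zeta_t^2/(2\Pu)$ and $\zeta_t^2/(2\Pl)$. Using \eqref{e:energy} at time $t$ and at time $0$, we obtain
\[
 \big(\Pu^{-1}-Y^2\,\Pl^{-1}\big)\|\zeta_t\|^2\le2E\le\Pl^{-1}\|\zeta_0\|^2.\qedhere
\]
\end{proof}

\begin{corollary}[{\cite[Thm.~7.2]{H19}}]\label{cor:shear}
Let $r=(1-Y^2)/3$, $\beta=1+r/Y^2$ and $0<\alpha<1$. Put
\[
 \overline b=\sqrt{1-\alpha/\beta},\qquad \underline b=\sqrt{1-\alpha},\qquad b(\om)=\overline b-(\overline b-\underline b)\,\om.
\]
For every $X>0$ the control \eqref{e:C} with $\gamma=1$ gives the Lie-Poisson system \eqref{e:LP}, and $\nu_e$ is a stable equilibrium of it. Perturbations with vanishing circulations satisfy $\|\zeta_t\|^2\le\frac{\beta}{2r}\|\zeta_0\|^2$.
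\end{corollary}

\begin{proof}
Take $\Pl=\alpha/\beta$ and $\Pu=\alpha$. Then $Y^2\,\Pu/\Pl=\beta Y^2=1-2r<1$.
\end{proof}

The statement in \cite{H19} is the case $Y\ge\frac12$, $\alpha=r/X^2$. The inequality $\alpha<1$ is contained in its requirement that $\underline b\in(0,1)$.

\begin{remark}[Arbitrary circulations]
Suppose that $\eta_0$ has circulations $c_0,c_1$, and put $c=|c_0|+|c_1|$. The quantity \eqref{e:E} is still conserved, because the boundary term in \eqref{e:green} is constant in time. Let $\sigma=[\ell(y)\,dx]$, with $\ell$ affine, have the same circulations. Applying \eqref{e:energy} to $\eta_t-\sigma$ gives $\sqrt{2h_C(\eta_t)}\le Y\Pl^{-1/2}\|\zeta_t\|+O(c)$. The last step of the proof of Theorem~\ref{thm:shear} then yields $\|\zeta_t\|=O(\|\zeta_0\|+c)$, uniformly in $t$.
\end{remark}

\begin{remark}[Two statements surrounding {\cite[Thm.~7.2]{H19}}]
Theorem~\ref{thm:shear} includes the case $\gamma=0$, $\Pl=\Pu=1$. So for $Y<1$ the uncontrolled flow is stable as well, for every $X$, in agreement with the classical linear theory of the sinusoidal profile (\cite{DR81}). The instability for large $X$ that is mentioned before \cite[Thm.~7.2]{H19} does not occur at these widths.

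Secondly, the control is rewritten after that theorem as $q=-b(1-b^2)^{-1}(\mu^{-1}\nu)_1$, with $b=b(\om_e)$. This agrees with $q=-bu_1$ on $x$-independent states, but in general it differs by a term coming from the Leray projection. The theorem itself, like Corollary~\ref{cor:shear}, concerns the control \eqref{e:C} and is not affected by either point.
\end{remark}

\section{Appendix: Wirtinger's inequality on the channel}\label{sec:app}

\begin{lemma}\label{lem:W}
Let $\psi$ be a smooth function on the channel $M$ which has mean zero and is constant on each wall. Then $\|\psi\|\le Y\|\psi_y\|$.
\end{lemma}

\begin{proof}
Wirtinger's inequality states that $\int_0^{Y\pi}w^2\le Y^2\int_0^{Y\pi}(w')^2$ if $w$ has mean zero or vanishes at both end points; it follows from the cosine or the sine expansion of $w$. Write $\psi=\overline\psi(y)+\widetilde\psi$, where $\overline\psi$ is the average over $x$. The first case applies to $\overline\psi$, and the second applies to $\widetilde\psi(x,\cdot)$ for every $x$. Since $\overline\psi\perp\widetilde\psi$ and $\overline\psi_y\perp\widetilde\psi_y$ in $L^2(M)$, the two inequalities add up to the claim.
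\end{proof}

\end{document}
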